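\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sW}{\mathscr W}

\title{\bf Supercritical percolation on nonamenable graphs:\\
A short proof of exponential decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be the cluster of a fixed vertex in Bernoulli bond percolation on a nonamenable transitive graph. A theorem of Hermon and Hutchcroft states that $\bP_p(n\le |K|<\infty)$ decays exponentially in $n$ whenever $p>p_c$. We give a short, self-contained proof that takes only the Harris inequality and Russo's formula from percolation theory. It needs no exploration algorithm, does not distinguish between unimodular and nonunimodular graphs, and applies unchanged in the quasi-transitive case.
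\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be an infinite, connected, locally finite graph and let $p\in[0,1]$. \textbf{Bernoulli bond percolation} is the random set $\omega\subseteq E$ that contains each edge independently with probability $p$. We write $\bP_p$ and $\bE_p$ for the associated probability and expectation. Edges in $\omega$ are called \textbf{open} and the others \textbf{closed}. The \textbf{cluster} $K_v$ of a vertex $v$ is the set of vertices joined to $v$ by an open path, and the \textbf{critical probability} $p_c$ is the infimum of those $p$ at which some cluster is infinite almost surely. Writing $E(S)$ for the set of edges with an endpoint in $S\subseteq V$, one measures the rarity of large finite clusters by the rate
\[
\zeta(p)=-\limsup_{n\to\infty}\frac1n\log\bP_p\bigl(n\le |E(K_v)|<\infty\bigr).
\]

On transitive graphs this rate is positive below $p_c$, by the work of Menshikov \cite{Men}, Aizenman and Barsky \cite{AB}, and Aizenman and Newman \cite{AN}. Above $p_c$ the answer depends on the geometry of the graph. Hermon and Hutchcroft \cite{HH} showed that $\zeta$ vanishes on $(p_c,1)$ for amenable transitive graphs and is positive there for nonamenable ones. The second statement is their main theorem \cite[Theorem 1.1]{HH}, and the purpose of this paper is to give a short proof of it.

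\begin{thm}\label{thm:main}
Suppose that $G$ is connected, locally finite, transitive, and nonamenable, and let $p_c<p\le1$. Then there exists $c>0$ such that
\begin{equation}\label{eq:main}
\bE_p\Bigl[e^{c|K_v|}\one(|K_v|<\infty)\Bigr]\le1\qquad\text{for every $v\in V$.}
\end{equation}
In particular, $\bP_p(n\le|K_v|<\infty)\le e^{-cn}$ for every $n\ge1$, and $\zeta(p)>0$.
\end{thm}

Here \textbf{nonamenable} means that
\[
\Phi_E(G):=\inf\biggl\{\frac{|\partial_EX|}{\sum_{x\in X}\deg(x)}:X\subseteq V\text{ finite and nonempty}\biggr\}>0,
\]
where $\partial_EX$ is the set of edges joining $X$ to $V\setminus X$. The consequences drawn from the theorem in \cite[Section 3]{HH} include anchored expansion of the infinite clusters and analyticity of the percolation probability on $(p_c,1)$.

We know of three earlier proofs. The original one rests on the estimate that the expected number of edge-disjoint open paths from a finite set $S$ to infinity is at least a constant times $|S|$ \cite[Proposition 2.4]{HH}. This is derived from two substantial results: the invariant forests of Benjamini, Lyons, and Schramm \cite{BLS} when $G$ is unimodular, and Hutchcroft's nonuniqueness theorem \cite{Hut20} when it is not. An induction over trees of bridges is then needed to finish. Hutchcroft \cite{Hut23} later replaced the induction by a short \emph{cluster repulsion} argument, while still relying on the estimate and hence on those two results. More recently, Diskin, Easo, Radhakrishnan, Sudakov, and Tassion \cite{DERST} proved a sharp tail bound on every transitive graph, which contains the theorem and uses neither result; see also \cite{Mon} for an extension to long-range models. They also finish with cluster repulsion. To obtain its input, they build connections from the boundary of $S$ to infinity one at a time by an adaptive exploration. This exploration uses three independent layers of percolation, searches for fully open balls midway between $S$ and the region explored so far, and keeps track of the negative information left by failed searches.

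In the proof below, the work done by \cite{BLS,Hut20}, or by the exploration of \cite{DERST}, is done by a single first-moment computation. This computation uses nonamenability in an essential way, and we do not recover the results of \cite{DERST} for amenable graphs.

\paragraph{About the proof and organization.}
We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. Take finite sets $S\subseteq W$, let $A$ be the cluster of $S$ inside $W$, and count the open edges by which $A$ exits $W$. By nonamenability, a fixed proportion of the vertices in a thickening of $A$ are centres of large balls that only just miss $A$. Since $A$ is increasing in $\omega$, the Harris inequality shows that on average at least half of these balls meet an infinite cluster. At each such ball a local change creates a new exit, so Russo's formula shows that the expected number of exits is at least a constant times $|S|$, whatever $W$ is. This is the new step. Two known arguments, which we reprove in full, then finish the proof. That of Duminil-Copin and Tassion \cite{DCT} shows that $S$ is exponentially unlikely to be disconnected from infinity, and that of Hutchcroft \cite{Hut23} converts this into a bound on finite clusters.

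Section~\ref{sec:QT} treats quasi-transitive graphs, and Section~\ref{sec:closing} discusses the limits of the method.

\begin{remark}
The ingredients of the new step have precedents. Playing a set of small density against the Cheeger constant is the idea behind the mass-transport arguments of \cite{BLPS,BLS}; here the Harris inequality takes the place of mass transport. Opening a large ball in order to gain a boundary contact is a feature of \cite{DERST}, and creating a pivotal edge by a local change is familiar from the work of Aizenman and Grimmett \cite{AG}. The gain comes from counting edges on the boundary of $W$ rather than on the boundary of $S$. The relevant cluster is then both finite and increasing, so that the isoperimetric inequality and the Harris inequality apply to the same set.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

Let $G=(V,E)$ be an infinite, connected, locally finite graph. We write $d$ for its graph distance and $B(x,r)$ for the set of vertices within distance $r$ of $x$. For $S\subseteq V$ we write $S\leftrightarrow\infty$ if $S$ meets an infinite cluster, or equivalently if an infinite open simple path starts in $S$. We use two standard facts \cite[Theorems 2.4 and 2.32]{Gri}.
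\begin{itemize}
\item \textbf{The Harris inequality.} If $\sA$ is an increasing event and $\sB$ is a decreasing event, then $\bP_p(\sA\cap\sB)\le\bP_p(\sA)\bP_p(\sB)$.
\item \textbf{Russo's formula.} If $F(\omega)$ is real-valued and depends on finitely many edges, then
\[
\frac{d}{dp}\bE_p[F]=\sum_{e\in E}\bE_p[\nabla_eF],\qquad\text{where }\nabla_eF(\omega)=F(\omega\cup\{e\})-F(\omega\setminus\{e\}).
\]
\end{itemize}

Given finite sets $S\subseteq W\subseteq V$, let $A=A(\omega)$ be the set of vertices joined to $S$ by an open path whose vertices all lie in $W$. Thus $S\subseteq A\subseteq W$, and $A$ is determined by the edges with both endpoints in $W$. For $e\in\partial_EW$, let $e^-$ be the endpoint of $e$ in $W$, and call $e$ an \textbf{exit} if it is open and $e^-\in A$. Both $A$ and the set of exits are increasing in $\omega$. Let $N(\omega)$ be the number of exits, and set
\begin{equation}\label{eq:phi}
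\varphi_p(S,W)=\bE_p[N]=p\sum_{e\in\partial_EW}\bP_p(S\leftrightarrow e^-\text{ in }W).
\end{equation}
This is nondecreasing in $p$. When $S$ is a single vertex it is the quantity introduced in \cite{DCT}.

The theorem follows from three propositions, proved in the next three subsections. Only the first uses the geometry of $G$.

\begin{prop}\label{prop:exits}
Suppose that $G$ is transitive and nonamenable, and let $p_c<p<1$. Then there exists $c>0$ such that $\varphi_p(S,W)\ge c|S|$ for all finite sets $S\subseteq W\subseteq V$.
\end{prop}

\begin{prop}\label{prop:disconnect}
Let $0<q<p<1$ and $m\ge0$, and let $S\subseteq V$ be finite. If $\varphi_q(S,W)\ge m$ for every finite $W\supseteq S$, then $\bP_p(S\nleftrightarrow\infty)\le e^{-(p-q)m}$.
\end{prop}

\begin{prop}\label{prop:repulsion}
Let $0<q<p<1$, and define $a>0$ by $1-p=(1-q)^{1+a}$. Then for every $v\in V$,
\[
\sum_{S\subseteq V\text{ finite}}\bP_p(K_v=S)\,\bP_q(S\nleftrightarrow\infty)^{-a}\le1.
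\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $p=1$ then $K_v=V$ is infinite almost surely and the claim is trivial. Otherwise, choose $p_c<p_1<p_2<p$. Let $c_1$ be the constant given by Proposition~\ref{prop:exits} at $p_1$. Proposition~\ref{prop:disconnect} gives
\[
\bP_{p_2}(S\nleftrightarrow\infty)\le e^{-c_1(p_2-p_1)|S|}
\]
for every finite $S$. Substituting this into Proposition~\ref{prop:repulsion} with $q=p_2$ gives \eqref{eq:main} with $c=ac_1(p_2-p_1)$. The tail bound follows by Markov's inequality. Finally, if $M$ is the maximum degree of $G$, then $|E(K_v)|\le M|K_v|$ and so $\zeta(p)\ge c/M$.
\end{proof}

\subsection{Bounding the number of exits}

\begin{proof}[Proof of Proposition~\ref{prop:exits}]
Let $M$ be the maximum degree and let $h=\Phi_E(G)/M$. Every finite set $X\subseteq V$ contains at least $|\partial_EX|/M\ge h|X|$ vertices that have a neighbour outside $X$. Fix $p_0\in(p_c,p)$. There is an infinite cluster $\bP_{p_0}$-almost surely, so by transitivity we may choose an integer $r\ge0$ such that
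\begin{equation}\label{eq:uniform}
\bP_{p_0}\bigl(B(x,r)\nleftrightarrow\infty\bigr)\le\frac h2\qquad\text{for every $x\in V$.}
\end{equation}
The same bound then holds at every larger parameter. Write $E_x=E(B(x,r))$. Choose $D=D(M,r)$ such that each set $E_x$ has at most $D$ edges and each edge lies in $E_x$ for at most $D$ vertices $x$.

Fix finite sets $S\subseteq W$ and let $t\in[p_0,p]$. Call a vertex $x\in V$ \textbf{good} if $d(x,A)=r+1$ and $B(x,r)\leftrightarrow\infty$. To count good vertices, consider the finite set
\[
X=\{x\in V:d(x,A)\le r+1\}\supseteq S.
\]
A vertex of $X$ with a neighbour outside $X$ is at distance exactly $r+1$ from $A$, so at least $h|X|$ vertices are at this distance. The event $\{x\in X\}$ is increasing and the event $\{B(x,r)\nleftrightarrow\infty\}$ is decreasing. The Harris inequality and \eqref{eq:uniform} therefore give
\begin{equation}\label{eq:good}
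\sum_{x\in V}\bP_t(x\text{ is good})\ge h\,\bE_t|X|-\sum_{x\in V}\bP_t\bigl(x\in X,\,B(x,r)\nleftrightarrow\infty\bigr)\ge\frac h2\,\bE_t|X|\ge\frac h2|S|.
\end{equation}

Next, we claim that if $x$ is good then
\begin{equation}\label{eq:block}
N(\omega\cup E_x)>N(\omega\setminus E_x).
\end{equation}
Indeed, let $\gamma$ be an infinite open simple path starting at some $y\in B(x,r)$. Since $d(x,A)=r+1$, we have $y\notin A$, and some path with edges in $E_x$ leads from $A$ to $y$. Follow this path and then $\gamma$. The resulting walk starts in the finite set $W$ and eventually leaves it. Let $e$ be the first edge by which it does so. Then $e$ is an exit in $\omega\cup E_x$, and it suffices to check that $e$ is not an exit in $\omega\setminus E_x$. This is clear if $e\in E_x$. If $e\notin E_x$, then the walk first leaves $W$ while following $\gamma$, so $y$ is joined to $e^-$ by an $\omega$-open path in $W$. As $y\notin A(\omega)$, it follows that $e^-\notin A(\omega)\supseteq A(\omega\setminus E_x)$. This proves the claim.

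The event \eqref{eq:block} depends only on the edges outside $E_x$. Condition on these edges and suppose that it holds. If we start from $\omega\setminus E_x$ and open the edges of $E_x$ one at a time, then $N$ increases at some step. Hence $\sum_{e\in E_x}\nabla_eN\ge1$ for at least one assignment of states to $E_x$. This assignment has conditional probability at least $\delta^D$, where $\delta=\min\{p_0,1-p\}$. Since $\nabla_eN$ is always nonnegative, we obtain
\[
\sum_{e\in E_x}\bE_t[\nabla_eN]\ge\delta^D\,\bP_t\bigl(N(\omega\cup E_x)>N(\omega\setminus E_x)\bigr)\ge\delta^D\,\bP_t(x\text{ is good}).
\]
Summing over $x$ and using Russo's formula and \eqref{eq:good}, we find that
\[
\frac{d}{dt}\varphi_t(S,W)\ge\frac1D\sum_{x\in V}\sum_{e\in E_x}\bE_t[\nabla_eN]\ge\frac{h\delta^D}{2D}|S|.
\]
Integrating over $t\in[p_0,p]$ proves the proposition with $c=(p-p_0)h\delta^D/(2D)$.
\end{proof}

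\subsection{Bounding the disconnection probability}

The following is the computation of Duminil-Copin and Tassion \cite{DCT}, with the set $S$ in place of the origin.

\begin{proof}[Proof of Proposition~\ref{prop:disconnect}]
Let $\Lambda\supseteq S$ be finite, let $\sW$ be the set of vertices whose cluster is contained in $\Lambda$, and let $Z(t)=\bP_t(S\subseteq\sW)$. The function $F=\one(S\not\subseteq\sW)$ is increasing and depends only on the edges of $E(\Lambda)$.

Let $S\subseteq W\subseteq\Lambda$. The event $\{\sW=W\}$ says that every edge of $\partial_EW$ is closed and that every vertex outside $W$ is joined to $V\setminus\Lambda$ by a (possibly trivial) open path avoiding $W$. It is therefore independent of the edges with both endpoints in $W$. On this event, $\nabla_eF=1$ for every $e\in\partial_EW$ such that $S\leftrightarrow e^-$ in $W$. By Russo's formula and \eqref{eq:phi}, for $t\in[q,p]$ we have
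\begin{align*}
-Z'(t)&\ge\sum_{S\subseteq W\subseteq\Lambda}\bP_t(\sW=W)\sum_{e\in\partial_EW}\bP_t(S\leftrightarrow e^-\text{ in }W)\\
&\ge\sum_{S\subseteq W\subseteq\Lambda}\bP_t(\sW=W)\,\varphi_q(S,W)\ge mZ(t).
\end{align*}
Hence $Z(p)\le e^{-(p-q)m}$. As $\Lambda$ increases to $V$, the event $\{S\subseteq\sW\}$ increases to $\{S\nleftrightarrow\infty\}$, and the result follows.
\end{proof}

\subsection{Bounding the size of a finite cluster}

The last step is Hutchcroft's cluster repulsion argument \cite[Proposition 2.1 and Corollary 2.2]{Hut23}, which we shorten a little by using Jensen's inequality.

\begin{proof}[Proof of Proposition~\ref{prop:repulsion}]
Let $(U_e)_{e\in E}$ be independent and uniform on $[0,1]$. Call $e$ \emph{$t$-open} if $U_e\le t$ and \emph{$t$-closed} otherwise. Let $I$ be the union of the infinite $q$-open clusters, and let $K'$ be the set of vertices joined to $v$ by a $p$-open path that avoids $I$, with $K'=\varnothing$ if $v\in I$.

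Fix a finite set $S\ni v$. Let $T$ be the set of edges in $\partial_ES$ whose endpoint outside $S$ starts an infinite $q$-open simple path avoiding $S$. The set $T$ is independent of $(U_e)_{e\in E(S)}$. By considering the last visit of an infinite simple path to $S$, we see that $S$ meets $I$ if and only if some edge of $T$ is $q$-open. Thus
\begin{equation}\label{eq:T}
\bP_q(S\nleftrightarrow\infty)=\E\bigl[(1-q)^{|T|}\bigr].
\end{equation}

Now suppose that
\begin{itemize}
\item[(i)] $S$ is connected by the $p$-open edges with both endpoints in $S$, and
\item[(ii)] every edge of $T$ is $q$-closed and every edge of $\partial_ES\setminus T$ is $p$-closed.
\end{itemize}
Then $S$ is disjoint from $I$, and every edge leaving $S$ either leads into $I$ or is $p$-closed. Hence $K'=S$. The events (i) and (ii) are independent, and (i) has probability $(1-p)^{-|\partial_ES|}\bP_p(K_v=S)$. Conditioning on $T$ to compute the probability of (ii), we obtain
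\begin{align*}
\P(K'=S)&\ge\bP_p(K_v=S)\,\E\biggl[\Bigl(\frac{1-q}{1-p}\Bigr)^{|T|}\biggr]\\
&=\bP_p(K_v=S)\,\E\bigl[(1-q)^{-a|T|}\bigr]\ge\bP_p(K_v=S)\,\bP_q(S\nleftrightarrow\infty)^{-a}.
\end{align*}
The last step is \eqref{eq:T} together with Jensen's inequality for the convex function $z\mapsto z^{-a}$. The events $\{K'=S\}$ are disjoint, so summing over $S$ completes the proof.
\end{proof}

\section{Extension to quasi-transitive graphs}\label{sec:QT}

A graph is \textbf{quasi-transitive} if its vertices fall into finitely many orbits under its automorphism group. The extension of Theorem~\ref{thm:main} to such graphs in \cite[Theorem 4.1]{HH} requires an additional large deviation estimate. Here no further argument is needed, and symmetry can be replaced altogether by the \emph{uniform percolation} condition of Schonmann \cite{Sch}.

\begin{thm}\label{thm:QT}
Let $G$ be a connected, nonamenable graph of bounded degree, and suppose that $p_0\in(0,1)$ satisfies
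\begin{equation}\label{eq:UP}
\lim_{r\to\infty}\,\sup_{x\in V}\bP_{p_0}\bigl(B(x,r)\nleftrightarrow\infty\bigr)=0.
\end{equation}
Then the conclusions of Theorem~\ref{thm:main} hold for every $p_0<p\le1$. In particular, they hold for every $p_c<p\le1$ if $G$ is connected, locally finite, quasi-transitive, and nonamenable.
\end{thm}

\begin{proof}
In Section~\ref{sec:proof}, transitivity served only to bound the degrees and to choose $r$ in \eqref{eq:uniform}. Our hypotheses provide both. Thus the conclusion of Proposition~\ref{prop:exits} holds at every parameter in $(p_0,1)$, and the proof of Theorem~\ref{thm:main} applies with $p_0<p_1<p_2<p$. A locally finite quasi-transitive graph has bounded degree. It satisfies \eqref{eq:UP} for every $p_0\in(p_c,1)$, since the probability in question tends to zero for each $x$ and depends only on the orbit of $x$.
\end{proof}

Some assumption beyond nonamenability and bounded degree is necessary, as shown by the example in \cite[Remark 3.6]{HH}.

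\section{Closing remarks and open problems}\label{sec:closing}

Like the proofs in \cite{Hut23,DERST}, and unlike the one in \cite{HH}, our proof relies on sprinkling: each of its three steps increases the parameter. The constant it produces is an explicit function of $M$, $\Phi_E(G)$, the intermediate parameters, and the radius $r$ in \eqref{eq:uniform}.

Nonamenability enters only in \eqref{eq:good}, where the boundary of $X$ must outweigh an error term proportional to its volume. Propositions~\ref{prop:disconnect} and~\ref{prop:repulsion} need no geometric assumption. A positive answer to the following question would therefore give a short proof of the volume bound of \cite[Theorem 1]{DERST} as well.

\begin{question}
Let $G$ be infinite, connected, locally finite, and transitive, and let $p>p_c$. Is there a comparably direct argument giving $c>0$ such that
\[
\inf_{W}\varphi_p(S,W)\ge c\,\inf_{W}|\partial_EW|
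\]
for every finite $S\subseteq V$, where both infima are over finite sets $W\supseteq S$?
\end{question}

\end{document}
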